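# A short proof of Maller's criterion for a Lévy process to stay positive near zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maller (2016) characterised the Lévy processes for which $P(X_{t_k}>0)\to1$ along some sequence $t_k\downarrow0$. We give a short, elementary proof of all three parts of his theorem. The hard direction reduces to one application of the Cauchy–Schwarz inequality to an exponential of a truncated copy of the process. This gives a non-asymptotic inequality valid for every Lévy process, from which Doney's criterion for $P(X_t>0)\to1$ also follows.

## 1. The theorem and its background

Let $X$ be a real Lévy process with triplet $(\gamma,\sigma^2,\Pi)$, so that

$$
Ee^{i\theta X_t}=\exp\Big\{t\Big(i\gamma\theta-\tfrac12\sigma^2\theta^2+\int\big(e^{i\theta y}-1-i\theta y1_{\{|y|\le1\}}\big)\Pi(dy)\Big)\Big\}.
$$

For $x>0$ put $T_+(x)=\Pi((x,\infty))$, $T_-(x)=\Pi((-\infty,-x))$, and

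$$
A(x)=\gamma+T_+(1)-T_-(1)-\int_x^1\big(T_+(y)-T_-(y)\big)\,dy,
$$

$$
U(x)=\sigma^2+2\int_0^x y\big(T_+(y)+T_-(y)\big)\,dy .
$$

When $T_-(x)>0$, put

$$
R(x)=\frac{A(x)}{\sqrt{U(x)T_-(x)}} .
$$

Let $J_t=\sup_{0<s\le t}\max(-\Delta X_s,0)$ be the size of the largest negative jump up to time $t$. All sequences $(t_k)$ and $(x_k)$ below are deterministic.

**Theorem** (Maller [8, Theorem 2.1]). *Assume $\Pi(\mathbb R)=\infty$.*

**(i)** *If $T_-(0+)>0$, the following are equivalent:*

- *(a) $P(X_{t_k}>0)\to1$ for some $t_k\downarrow0$;*
- *(b) $X_{t_k}/J_{t_k}\to\infty$ in probability for some $t_k\downarrow0$;*
- *(c) $\limsup_{x\downarrow0}R(x)=\infty$.*

**(ii)** *If $T_-\equiv0$, then (a) is equivalent to each of the following:*

- *(d) $\sigma^2=0$ and $A(x)\ge0$ for all small $x$;*
- *(e) $X$ is a subordinator;*
- *(f) $P(X_t>0)\to1$ as $t\downarrow0$.*

*When these hold, $A(x)\ge0$ for all $x>0$.*

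**(iii)** *If $T_-(0+)>0$, then $X_{t_k}/t_k\to\infty$ in probability for some $t_k\downarrow0$ if and only if*

$$
\limsup_{x\downarrow0}\frac{A(x)}{1+\sqrt{U(x)T_-(x)}}=\infty. \tag{1}
$$

If $T_-(0+)<\infty$, then $J_t=0$ with positive probability, so the ratio in (b) needs a convention. We use the natural one, under which (b) says that $P(X_{t_k}>MJ_{t_k})\to1$ for every $M>0$.

### Previous work

Criteria of this kind originate in the work of Kesten and Maller on random walks [6, 7]. Doney [3] proved that $P(X_t>0)\to1$ as $t\downarrow0$ if and only if $R(x)\to\infty$ as $x\downarrow0$, and also treated the spectrally positive case. As Maller notes, the equivalence of (a) and (b) is in Andrew [1, Theorem 4]. Buchmann, Fan and Maller [2] state a subsequential version of Doney's theorem and omit the proof.

The only proof of the full theorem that I know of is Maller's [8]. Its main task is to derive the analytic conditions from (a). For this it uses:

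- a Berry–Esseen bound for the small jumps;
- lower bounds on the distribution function of $X_t$, with separate positive and negative truncation levels;
- three cases, according to which of $T_\pm(0+)$ are infinite;
- an approximation by smooth Lévy measures, to remove a continuity assumption.

It also rules out a Gaussian component by separate arguments, and invokes Doney's theorem in part (ii).

### What is new

The new contribution is the following inequality and its proof, which replace all of those steps.

**Proposition.** *Let $X$ be any real Lévy process and let $\lambda\ge4$. Suppose that $t,x>0$ satisfy*

$$
tU(x)=x^2\qquad\text{and}\qquad P(X_t<0)\le\tfrac14\exp(-e^{2\lambda}).
$$

*Then*

$$
2xA(x)\ \ge\ U(x)+\lambda x^2T_-(x). \tag{2}
$$

*In particular, if $T_-(x)>0$, then $R(x)\ge\sqrt\lambda$ by the arithmetic–geometric mean inequality.*

The tools are classical. The Cauchy–Schwarz step is the Paley–Zygmund second moment argument (see [5, Chapter 1]). Matching time and space scales through $U(x)/x^2$ is customary (compare Pruitt [9]). The easy direction, which is Chebyshev's inequality, and the shift of the drift in part (iii) follow Maller [8] in streamlined form.

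## 2. Clipping the jumps

We use only two facts about Lévy processes. The first is the Lévy–Itô decomposition [10, Theorem 19.2]. The second is the Lévy–Khintchine formula for real exponents [10, Theorem 25.17 and Example 25.12]. If $Y$ is infinitely divisible, with Gaussian variance $v$ and a Lévy measure $\mu$ of bounded support, then for every real $\theta$,

$$
\log Ee^{-\theta Y}=-\theta EY+\tfrac12v\theta^2+\int\big(e^{-\theta y}-1+\theta y\big)\mu(dy)<\infty, \tag{3}
$$

and $\operatorname{Var}Y=v+\int y^2\mu(dy)$.

Fix $x>0$ and let $c_x(y)=\max(-x,\min(y,x))$. By Fubini's theorem,

$$
A(x)=\gamma+\int\big(c_x(y)-y1_{\{|y|\le1\}}\big)\Pi(dy),\qquad U(x)=\sigma^2+\int c_x(y)^2\,\Pi(dy). \tag{4}
$$

In particular,

$$
U(x)\ge x^2\big(T_+(x)+T_-(x)\big). \tag{5}
$$

Let $W$ be the process obtained by clipping every jump of $X$ to $[-x,x]$:

$$
W_t=X_t-\sum_{0<s\le t}\big(\Delta X_s-c_x(\Delta X_s)\big).
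$$

The sum has finitely many nonzero terms. By the Lévy–Itô decomposition and (4), $W$ is a Lévy process with

$$
EW_t=tA(x),\qquad \operatorname{Var}W_t=tU(x). \tag{6}
$$

We have $P(J_t>x)\le tT_-(x)$, and $X_t\ge W_t$ on the event $\{J_t\le x\}$. So if $A(x)>0$, Chebyshev's inequality gives, for every $t>0$,

$$
P\big(X_t>\tfrac12tA(x),\ J_t\le x\big)\ \ge\ 1-tT_-(x)-\frac{4U(x)}{tA(x)^2}. \tag{7}
$$

## 3. Proof of the Proposition

Put

$$
a=tA(x)/x,\qquad p=tT_+(x),\qquad q=tT_-(x).
$$

After division by $U(x)=x^2/t$, the claim (2) reads $2a\ge1+\lambda q$. Note that $p\le1$ by (5).

**Step 1: remove the large positive jumps.** Let $N$ be the number of times $s\le t$ with $\Delta X_s>x$, and put $Y=W_t/x-N$. Thus $xY$ is $X_t$ with the jumps above $x$ deleted and the jumps below $-x$ raised to $-x$.

By the Lévy–Itô decomposition, $N$ is Poisson with mean $p$ and is independent of $Y$. On $\{N=0\}$ we have $X_t\le xY$. Hence $e^{-p}P(Y<0)\le P(X_t<0)$, and so

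$$
P(Y<0)\le\tfrac14\exp(1-e^{2\lambda}). \tag{8}
$$

By (6) and independence, $EY=a-p$ and $\operatorname{Var}Y=1-p$. Also, $Y$ is infinitely divisible, and its Lévy measure $\mu$ is carried by $[-1,1]$, with $\mu(\{-1\})\ge q$. Let $v$ be its Gaussian variance, and let $K(dy)=v\delta_0(dy)+y^2\mu(dy)$ be its Kolmogorov canonical measure. Then $K$ is a measure on $[-1,1]$ of total mass $1-p$, and $K(\{-1\})\ge q$.

For $\theta>0$, formula (3) becomes

$$
\psi(\theta):=\log Ee^{-\theta Y}=-\theta(a-p)+\int g_\theta\,dK, \tag{9}
$$

where

$$
g_\theta(y)=\frac{e^{-\theta y}-1+\theta y}{y^2}=\int_0^\theta(\theta-u)e^{-uy}\,du,\qquad g_\theta(0)=\tfrac12\theta^2 .
$$

The integral representation shows that $g_\theta$ is positive and decreasing in $y$.

**Step 2: bound $\psi(\lambda)$ from above.** Let $Z=e^{-\lambda Y}$. The linear term of (9) cancels in $\psi(2\lambda)-2\psi(\lambda)$, so

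$$
\log\frac{E[Z^2]}{(EZ)^2}=\int(g_{2\lambda}-2g_\lambda)\,dK\ \le\ g_{2\lambda}(-1)\ \le\ e^{2\lambda}-1 .
$$

Together with (8), this gives $P(Y<0)\,E[Z^2]\le\frac14(EZ)^2$. Since $Z\le1$ on $\{Y\ge0\}$, the Cauchy–Schwarz inequality yields

$$
EZ\ \le\ 1+E\big[Z1_{\{Y<0\}}\big]\ \le\ 1+\tfrac12EZ .
$$

Therefore $EZ\le2$, and $\psi(\lambda)\le\log2<1$.

**Step 3: bound $\psi(\lambda)$ from below.** On $[-1,1]$ we have $g_\lambda\ge g_\lambda(1)\ge\lambda-1$. At the left endpoint, since $\lambda\ge4$,

$$
g_\lambda(-1)=e^\lambda-1-\lambda\ \ge\ \tfrac16\lambda^3+\tfrac12\lambda^2\ \ge\ (\lambda-1)+\tfrac12\lambda^2 .
$$

Hence, by (9) and Step 2,

$$
1>\psi(\lambda)\ \ge\ -\lambda(a-p)+(\lambda-1)(1-p)+\tfrac12\lambda^2q\ \ge\ -\lambda a+\lambda-1+\tfrac12\lambda^2q .
$$

Thus $\lambda a\ge\lambda-2+\frac12\lambda^2q$. As $\lambda-2\ge\lambda/2$, we obtain $2a\ge1+\lambda q$. ∎

## 4. Proof of the Theorem

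We first record what (a) implies. Since $\Pi(\mathbb R)=\infty$, the function $x^2/U(x)$ is positive and continuous on $(0,\infty)$, and by (5) it tends to $0$ as $x\downarrow0$.

Let $(t_k)$ be as in (a). By the intermediate value theorem, for all large $k$ there is $x_k\in(0,1]$ with $t_kU(x_k)=x_k^2$. Then $x_k^2\le t_kU(1)\to0$. Since $P(X_{t_k}<0)\to0$, the Proposition gives:

> $(*)$ If (a) holds, there is a sequence $x_k\to0$ in $(0,1]$ such that, for each $\lambda\ge4$, inequality (2) holds at $x=x_k$ for all large $k$.

### Part (i)

**(a) ⇒ (c).** By $(*)$, $R(x_k)\to\infty$.

**(c) ⇒ (b).** Choose $x_k\downarrow0$ with $0<R_k:=R(x_k)\to\infty$, and put

$$
t_k=\frac1{T_-(x_k)\sqrt{R_k}} .
$$

Since $T_-(0+)>0$, we have $t_k\to0$. Passing to a subsequence, we may assume $t_k\downarrow0$. By the definition of $R$ and (5),

$$
t_kT_-(x_k)=R_k^{-1/2},\qquad \frac{U(x_k)}{t_kA(x_k)^2}=R_k^{-3/2},\qquad t_kA(x_k)=\sqrt{\frac{R_kU(x_k)}{T_-(x_k)}}\ge\sqrt{R_k}\,x_k .
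$$

So by (7), with probability tending to $1$,

$$
X_{t_k}>\tfrac12t_kA(x_k)\ \ge\ \tfrac12\sqrt{R_k}\,x_k\ \ge\ \tfrac12\sqrt{R_k}\,J_{t_k}. \tag{10}
$$

This proves (b).

**(b) ⇒ (a).** This is immediate, as $J_t\ge0$.

### Part (ii)

Here $T_-\equiv0$, so $A$ is nondecreasing.

**(a) ⇒ (d).** By $(*)$, for all large $k$,

$$
0<U(x_k)\le2x_kA(x_k)\le2x_kA(1).
$$

Since $\sigma^2\le U(x_k)$ and $x_k\to0$, we get $\sigma^2=0$. Since $A(x_k)>0$ and $A$ is nondecreasing, $A(x)>0$ for every $x>0$. This also proves the last assertion of (ii).

**(d) ⇒ (e).** By (4), for all small $x$,

$$
0\le A(x)=\gamma+xT_+(1)-\int_{(x,1]}(y-x)\,\Pi(dy).
$$

Letting $x\downarrow0$, monotone convergence gives $m:=\int_{(0,1]}y\,\Pi(dy)\le\gamma$. The Lévy–Itô decomposition therefore reduces to

$$
X_t=(\gamma-m)t+\sum_{0<s\le t}\Delta X_s ,
$$

which is nondecreasing in $t$.

**(e) ⇒ (f) ⇒ (a).** A subordinator with infinite Lévy measure almost surely jumps in $(0,t]$, so $P(X_t>0)=1$ for every $t>0$. The last implication is trivial.

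### Part (iii)

If (1) holds, we can choose $x_k\downarrow0$ so that both $R(x_k)\to\infty$ and $A(x_k)\to\infty$. The first inequality in (10) then shows that $X_{t_k}/t_k\to\infty$ in probability.

Conversely, suppose that $X_{t_k}/t_k\to\infty$ in probability, and fix $M>0$. The Lévy process $X_t-Mt$ satisfies (a). It has the same $U$ and $T_-$ as $X$, with $A-M$ in place of $A$. By part (i), there are arbitrarily small $x$ with

$$
A(x)-M\ge M\sqrt{U(x)T_-(x)} .
$$

So the upper limit in (1) is at least $M$. As $M$ is arbitrary, (1) holds. ∎

## 5. Two consequences

The first is Maller's two-sided criterion [8, Corollary 2.2], which motivated his theorem.

**Corollary 1.** *Suppose $\Pi(\mathbb R)=\infty$ and $T_\pm(0+)>0$. Then*

$$
\liminf_{t\downarrow0}\ \min\{P(X_t\le0),\,P(X_t\ge0)\}>0
$$

*if and only if*

$$
\limsup_{x\downarrow0}\frac{A(x)}{\sqrt{U(x)T_-(x)}}<\infty\qquad\text{and}\qquad\liminf_{x\downarrow0}\frac{A(x)}{\sqrt{U(x)T_+(x)}}>-\infty .
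$$

*Proof.* The probabilistic condition says exactly that (a) fails for both $X$ and $-X$. Passing to $-X$ changes the sign of $A$, preserves $U$, and interchanges $T_+$ and $T_-$. Now apply part (i) to both processes. ∎

The second is Doney's criterion [3], in the form given in [8, Theorem 1.1(i)]. It was not used above, and it follows from the same two inequalities, (2) and (7).

**Corollary 2.** *Suppose $\Pi(\mathbb R)=\infty$ and $T_-(0+)>0$. Then $P(X_t>0)\to1$ as $t\downarrow0$ if and only if $R(x)\to\infty$ as $x\downarrow0$.*

*Proof.* Suppose $P(X_t>0)\to1$. Apply the Proposition with $t=x^2/U(x)$, which tends to $0$ with $x$. For each $\lambda\ge4$ it gives $R(x)\ge\sqrt\lambda$ for all small $x$.

Conversely, suppose $R(x)\to\infty$. Fix $M>0$ and choose $x_0$ so that $T_->0$ and $R\ge M$ on $(0,x_0]$. On this interval $U/A^2$ is positive and continuous. It equals $1/(R^2T_-)$, so it tends to $0$ as $x\downarrow0$. Hence every sufficiently small $t>0$ equals $MU(x)/A(x)^2$ for some $x\in(0,x_0]$. For this $x$, inequality (7) gives

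$$
P(X_t\le0)\le\frac{M}{R(x)^2}+\frac4M\le\frac5M .
$$

As $M$ is arbitrary, $P(X_t>0)\to1$. ∎
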